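\documentclass[twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{claim}[theorem]{}
\def\Id{\mathrm{Id}}
\def\M{\mathcal{M}}
\def\mm{\mathfrak{M}}
\def\ot{\otimes}
\def\co{\mathrm{co}H}
\def\Corad{\mathrm{Corad}}

\begin{document}
\pagestyle{headings}
\title{Stabilizers and Splittings of Bialgebra Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ardizzoni states that a bialgebra surjection $\pi:E\to H$ with nilpotent kernel onto a formally smooth Hopf algebra has a right colinear algebra section, and a bicolinear one if $H$ has an $ad$-invariant integral. We give a short proof of this theorem and of its dual, for arbitrary comodule algebras and module coalgebras. Any algebra section of $\pi$ determines a cyclic $E$-module, and the stabilizer of its generator is a colinear algebra section. This step requires no hypothesis on the Hopf algebra $H$. The bicolinear section is then obtained by averaging.
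\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Formally smooth, or quasi-free, algebras were studied by J. Cuntz and D. Quillen in \cite{CQ}. Their characteristic property is that every algebra surjection onto them with nilpotent kernel splits. For a surjection onto a Hopf algebra $H$ one wants the section to respect the coactions of $H$ as well, since this leads to decompositions like that of D. E. Radford \cite{Ra}. Under (co)semisimplicity assumptions, such splittings were found by D. \c{S}tefan and F. Van Oystaeyen \cite{SV}, by A. Masuoka \cite{Ma1}, and by A. Ardizzoni, C. Menini and D. \c{S}tefan \cite{AMS2}.

The main theorem of Ardizzoni's paper \cite{Ar} treats the formally smooth case. Let $\pi:E\to H$ be a surjection of right $H$-comodule algebras with nilpotent kernel. If $H$ is formally smooth as an ordinary algebra, then $\pi$ has a right colinear algebra section \cite[Theorems 5.9 and 5.10]{Ar}. If moreover $H$ has an $ad$-invariant integral, the same holds with bicomodules in place of right comodules \cite[Theorem 4.8]{Ar}. The dual statements provide linear and bilinear coalgebra retractions \cite[Theorems 9.12, 9.16 and 8.11]{Ar}. We reprove all these statements in Theorems \ref{main} and \ref{comain} and their corollaries. The characterizations of integrals by separable functors, which are also contained in \cite{Ar}, are not needed and will not be discussed.

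The earlier proofs pass through an equivariant obstruction theory. In \cite{Ar}, formal smoothness is transferred to a category of comodules by means of separable functors and relative projectivity, and the section is supplied by Hochschild theory in monoidal categories \cite{AMS1}. The transfer is shortened, for the one-sided dual statement, in \cite[Section 1]{AMS3}. The one-sided statements are also due to Masuoka and T. Oka \cite[Theorem 1.2]{MO}, building on \cite{Ma1}, under the equivalent assumption that $H$ is hereditary. The most elementary earlier proof that we know is Masuoka's \cite[Theorem 3.1]{Ma2}. It shows that $E$ is cleft, writes $E$ as a crossed product by the Doi--Takeuchi theorem, and classifies the square-zero augmented crossed products by Hochschild $2$-cocycles. For the commutative analogue, K. Egami, A. Masuoka and K. Suzuki \cite[Section 2]{EMS} compare ordinary and equivariant Hochschild complexes directly.

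Here we start from an ordinary algebra section $s$ and correct it by a formula. The map
\[
\Phi:E\to \big(E/Es(H^+)\big)\ot H,\qquad e\mapsto \overline{e_0}\ot e_1,
\]
is bijective, and $\sigma(h)=\Phi^{-1}(\overline 1\ot h)$ is a colinear algebra section. For a square-zero kernel, the average of this section against an $ad$-invariant integral is a bicolinear algebra section. No crossed products, equivariant cohomology or separable functors occur, and the only structure theorem on Hopf algebras that we use is the fundamental theorem of Hopf modules. Formal smoothness serves only to provide $s$. Thus we also obtain a stronger one-sided result, for which we know no reference: \emph{over any Hopf algebra, $\pi$ has a colinear algebra section as soon as it has an algebra section} (Theorem \ref{stab}, and dually Theorem \ref{costab}).

Several ingredients are borrowed. The construction of $\sigma$ imitates the fact that, in a permutation group, a point stabilizer is a complement to any regular normal subgroup. Lemma \ref{layers} is in the spirit of \cite[Theorem 4.4]{MM}, and the Hopf module structure on the layers of $E$ is used already in \cite{AMS2,Ar,Ma2}. The averaging operators are those of \cite[Lemmas 3.11 and 7.6]{Ar}; we verify the properties that we need. The reduction to square-zero kernels is the usual one from Wedderburn's principal theorem.

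Section \ref{prelim} contains the classical facts that we quote and one lemma. The splitting theorem is proved in Section \ref{alg}. Section \ref{ex} shows that Theorem \ref{stab} has no two-sided analogue. Since infinite dimensional coalgebras require some care, the dual theorem is proved in full in Section \ref{coalg}.

\medskip\noindent
\textbf{Preliminaries and Notation.} We work over a field $K$, and $H$ is a Hopf algebra with antipode $S$, not assumed bijective. We put $H^+=\ker\varepsilon$. Comultiplications are written $\Delta(c)=c_1\ot c_2$, right coactions $\rho(m)=m_0\ot m_1$ and left coactions $\delta(m)=m_{-1}\ot m_0$. The symbols $\mm_K$, $\mm^H$, ${}^H\mm^H$, $\mm_H$ and ${}_H\mm_H$ stand for the categories of vector spaces, right $H$-comodules, $H$-bicomodules, right $H$-modules and $H$-bimodules. An algebra in $\mm^H$ is a right comodule algebra, a coalgebra in $\mm_H$ is a right module coalgebra, and so on. On $H$ itself we always take the regular actions and coactions.

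\section{Preliminary results}\label{prelim}

\begin{claim}\label{fs}
\textbf{Formal smoothness.} As in \cite{Ar}, a $K$-algebra $A$ is \emph{formally smooth} if the kernel $\Omega$ of its multiplication is a projective $A$-bimodule. A $K$-coalgebra $C$ is \emph{formally smooth} if the cokernel $\mho$ of its comultiplication is an injective $C$-bicomodule. We use these hypotheses only through the following classical consequences (see \cite{CQ,JLMS}), which involve no Hopf algebra.

(i) Every algebra surjection $E\to A$ whose kernel $I$ satisfies $I^2=0$ has an algebra section.

(ii) Every coalgebra inclusion $C\subseteq E$ with $\Delta(E)\subseteq C\ot E+E\ot C$ has a coalgebra retraction.

Indeed, the obstruction to (i) lies in the group $\mathrm{Ext}^2(A,I)\simeq\mathrm{Ext}^1(\Omega,I)=0$, computed in bimodules \cite[Section 9.3]{We}. The obstruction to (ii) lies in $\mathrm{Ext}^2(E/C,C)\simeq\mathrm{Ext}^1(E/C,\mho)=0$, computed in bicomodules \cite[Section 3]{Do}.
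\end{claim}

\begin{claim}\label{hopf}
\textbf{Hopf modules.} Let $M$ be both a right $H$-module and a right $H$-comodule, with no compatibility assumed. Put $\overline M=M/MH^+$ and $M^{\co}=\{m\mid\rho(m)=m\ot1\}$, and define
\begin{align*}
\Phi_M&:M\to\overline M\ot H, & m&\mapsto\overline{m_0}\ot m_1,\\
\Psi_M&:M^{\co}\ot H\to M, & m\ot h&\mapsto mh.
\end{align*}
Both are natural with respect to maps that are linear and colinear. One calls $M$ a \emph{Hopf module} if $\rho(mh)=m_0h_1\ot m_1h_2$. By the fundamental theorem \cite[Theorem 4.1.1]{Sw}, a Hopf module is isomorphic to $W\ot H$ for some vector space $W$, with $H$ acting and coacting on the second factor. It is therefore free as a module and cofree as a comodule, and $\Phi_M$ and $\Psi_M$ are bijective, both being identified with $\Id_{W\ot H}$.
\end{claim}

\begin{lemma}\label{layers}
Let $M$ be a right $H$-module and a right $H$-comodule. Suppose that $M$ has a finite filtration, by subspaces stable under both structures, whose successive quotients are Hopf modules. Then $\Phi_M$ and $\Psi_M$ are bijective.
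\end{lemma}

\begin{proof}
It suffices to show that the properties ``free, cofree, $\Phi$ and $\Psi$ bijective'' pass together from $M'$ and $M''$ to $M$ in an exact sequence $0\to M'\to M\to M''\to0$ of linear and colinear maps. The sequence splits as a sequence of modules, because $M''$ is free. It also splits as a sequence of comodules, because the cofree comodule $M'$ is injective. Hence $M$ is free and cofree, and the sequence remains exact under $\overline{(-)}$ and under $(-)^{\co}$. The five lemma now applies to $\Phi$ and to $\Psi$.
\end{proof}

\begin{claim}
\textbf{Integrals.} An \emph{$ad$-invariant integral} \cite{SV} is a linear form $\lambda$ on $H$ such that, for all $h,x\in H$,
\[
h_1\lambda(h_2)=\lambda(h)1,\qquad \lambda(h_1xS(h_2))=\varepsilon(h)\lambda(x),\qquad\lambda(1)=1.
\]
The first condition, applied to $xS(y_1)$, gives
\begin{equation}\label{lam}
\lambda(xS(y_1))\,y_2=x_1S(y_2)\,\lambda(x_2S(y_1))\,y_3=x_1\lambda(x_2S(y)).
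\end{equation}
An \emph{$ad$-coinvariant integral} is an element $t\in H$ such that, for all $h\in H$,
\[
ht=\varepsilon(h)t,\qquad t_1S(t_3)\ot t_2=1\ot t,\qquad\varepsilon(t)=1.
\]
Here the first condition gives
\begin{equation}\label{t}
ht_1\ot S(t_2)=h_1t_1\ot S(h_2t_2)h_3=t_1\ot S(t_2)h.
\end{equation}
\end{claim}

\section{Splitting algebra homomorphisms}\label{alg}

Let $\M$ be one of $\mm_K$, $\mm^H$, ${}^H\mm^H$. An \emph{extension} in $\M$ is a surjective homomorphism $\pi:E\to H$ of algebras in $\M$ whose kernel $I$ is nilpotent. It is \emph{square-zero} if $I^2=0$. It \emph{splits} in $\M$ if $\pi$ has a section that is a homomorphism of algebras in $\M$.

\begin{theorem}\label{stab}
Let $H$ be any Hopf algebra and let $\pi:E\to H$ be an extension in $\mm^H$. If $\pi$ has an algebra section $s$, then it has a right colinear algebra section.
\end{theorem}

\begin{proof}
Make $E$ a right $H$-module by $e\cdot h=es(h)$. The powers $I^n$, with $I^0=E$, are submodules and subcomodules. On $I^n/I^{n+1}$ the right action of $E$ factors through the colinear map $\pi$, so on this quotient
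\[
\rho(m\cdot h)=m_0\cdot\pi(s(h)_0)\ot m_1s(h)_1=m_0\cdot h_1\ot m_1h_2 .
\]
By Lemma \ref{layers}, $\Phi=\Phi_E:E\to\overline E\ot H$ is bijective. Define
\[
\sigma(h)=\Phi^{-1}(\overline1\ot h).
\]
Then $\sigma(1)=1$, and $\sigma$ is colinear because $\Phi$ is colinear for the coaction $\Id\ot\Delta$. The quotient $\overline E=E/Es(H^+)$ is a left $E$-module. Thus $\overline E\ot H$ is a left $E\ot H$-module, and $\Phi(ee')=\rho(e)\Phi(e')$. Therefore
\[
\Phi(\sigma(h)\sigma(k))=\rho(\sigma(h))(\overline1\ot k)=\overline{\sigma(h)_0}\ot\sigma(h)_1k=\overline1\ot hk,
\]
that is, $\sigma(h)\sigma(k)=\sigma(hk)$. Finally, $\varepsilon\pi$ factors through $\overline E$. Applying it to the first factor of $\overline{\sigma(h)_0}\ot\sigma(h)_1=\overline1\ot h$ and using the colinearity of $\pi$, we get $\pi\sigma(h)=h$.
\end{proof}

For a group algebra $H=KG$, the element $\sigma(g)$ is the only element of degree $g$ in $E$ that fixes $\overline1$. In this sense $\sigma$ is a stabilizer.

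\begin{proposition}\label{av}
Let $H$ have an $ad$-invariant integral $\lambda$ and let $\pi:E\to H$ be a square-zero extension in ${}^H\mm^H$. If $\pi$ has an algebra section, then it has a bicolinear algebra section.
\end{proposition}

\begin{proof}
By Theorem \ref{stab} there is a right colinear algebra section $s$. Give the algebra $H\ot E$ the coactions $\Delta\ot\Id$ and $\Id\ot\rho$, and define
\begin{align*}
f&:H\to H\ot E, & f(h)&=h_1\ot s(h_2),\\
\mu&:H\ot E\to E, & \mu(h\ot e)&=\lambda(hS(e_{-1}))\,e_0 .
\end{align*}
The map $f$ is a bicolinear algebra homomorphism. The map $\mu$ is right colinear because $E$ is a bicomodule, and left colinear by \eqref{lam}. So $\sigma=\mu f$ is bicolinear, and $\sigma(1)=1$. Moreover $\mu\delta=\Id$, and for $a,b\in E$ the $ad$-invariance of $\lambda$ gives
\begin{equation}\label{bil}
\begin{split}
\mu\big(\delta(a)(h\ot e)\delta(b)\big)
&=\lambda\big(a_{-2}\,h\,b_{-2}S(b_{-1})S(e_{-1})S(a_{-1})\big)\,a_0e_0b_0\\
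&=a\,\mu(h\ot e)\,b .
\end{split}
\end{equation}

Since $(\Id\ot\pi)f=\Delta=(\Id\ot\pi)\delta s$, the difference $f-\delta s$ takes values in the square-zero ideal $H\ot I$. Hence $\sigma-s=\mu(f-\delta s)$ takes values in $I$, and $\pi\sigma=\Id$. Expanding $(f-\delta s)(h)\,(f-\delta s)(k)=0$ gives
\[
f(hk)=f(h)\,\delta s(k)+\delta s(h)\,f(k)-\delta s(hk).
\]
Apply $\mu$ and use \eqref{bil}:
\[
\sigma(hk)=\sigma(h)s(k)+s(h)\sigma(k)-s(h)s(k).
\]
The right side equals $\sigma(h)\sigma(k)$, because $(\sigma-s)(h)\,(\sigma-s)(k)\in I^2=0$.
\end{proof}

\begin{lemma}\label{red}
If every square-zero extension in $\M$ splits in $\M$, then so does every extension in $\M$.
\end{lemma}

\begin{proof}
We use induction on the nilpotency index of $I$, the case $I=0$ being trivial. Let $\tau$ split $E/I^2\to H$, and let $E'\subseteq E$ be the preimage of $\tau(H)$. Then $E'\to H$ is an extension in $\M$ with kernel $I^2$. It splits by induction, and its section is also a section of $\pi$.
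\end{proof}

\begin{theorem}\label{main}
Let $H$ be a Hopf algebra that is formally smooth as a $K$-algebra.

$a)$ Every extension $\pi:E\to H$ in $\mm^H$ has a right colinear algebra section.

$b)$ If $H$ has an $ad$-invariant integral, every extension $\pi:E\to H$ in ${}^H\mm^H$ has a bicolinear algebra section.
\end{theorem}

\begin{proof}
$a)$ By \ref{fs}(i) and Lemma \ref{red} for $\mm_K$, the map $\pi$ has an algebra section. Apply Theorem \ref{stab}.

$b)$ By \ref{fs}(i) and Proposition \ref{av}, square-zero extensions split in ${}^H\mm^H$. Apply Lemma \ref{red}.
\end{proof}

\begin{corollary}
Let $H$ be as in Theorem \ref{main}. Every surjective bialgebra homomorphism $\pi:E\to H$ with nilpotent kernel has a right colinear algebra section. It has a bicolinear one if $H$ has an $ad$-invariant integral.
\end{corollary}

\begin{proof}
The coactions $(\pi\ot\Id)\Delta$ and $(\Id\ot\pi)\Delta$ make $\pi$ an extension in ${}^H\mm^H$.
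\end{proof}

\section{An example}\label{ex}

The following example is not used in the proofs. It shows that $I^2=0$ cannot be weakened to $I^3=0$ in Proposition \ref{av}, and so explains why Theorem \ref{main}$\,b)$ invokes formal smoothness at each step of the induction.

\begin{example}
Let $G$ be the free abelian group on $a,b$. Then $H=KG$ has an $ad$-invariant integral, namely the coefficient of $1$. The algebra $R=K\langle x,y\rangle/(x^2,y^2,xy)$ has basis $1,x,y,z$, where $z=yx$ is central and $z^2=0$. Let $E=\bigoplus_{i,j\in\mathbb Z}Ru^iv^j$, where $u,v$ are units that commute with $R$ and satisfy $uv=(1+z)vu$. The $G\times G$-grading
\[
\deg u=(a,a),\quad\deg v=(b,b),\quad\deg x=(a,1),\quad\deg y=(a^{-1},1)
\]
makes $E$ an algebra in ${}^H\mm^H$. Setting $\pi(u)=a$, $\pi(v)=b$ and $\pi(x)=\pi(y)=0$ gives an extension in ${}^H\mm^H$ with $I^3=0$.

Since $(1+x)(1+y)(1+z)=(1+y)(1+x)$, the units $(1+x)u$ and $(1+y)v$ commute, and so define an algebra section. A bicolinear section must send $a$ and $b$ to $(1+\alpha z)u$ and $(1+\beta z)v$ for some $\alpha,\beta\in K$. These two elements never commute.
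\end{example}

\section{Splitting coalgebra homomorphisms}\label{coalg}

\begin{claim}
Now let $\M$ be one of $\mm_K$, $\mm_H$, ${}_H\mm_H$, and let $H$ be a subcoalgebra in $\M$ of a coalgebra $E$ in $\M$. Put
\[
E_{-1}=0,\qquad E_n=\Delta^{-1}(E_{n-1}\ot E+E\ot H)\quad(n\ge0).
\]
These wedge powers form an ascending chain of subcoalgebras with $E_0=H$, and their union is $E$ if and only if $H$ contains the coradical $\Corad(E)$ \cite[Sections 9.0 and 11.1]{Sw}. Each $E_n$ is a subobject in $\M$, being the kernel of $E\to E/E_{n-1}\ot E/H$. As $E_n$ is a subcoalgebra, we have
\begin{equation}\label{wedge}
\Delta(E_n)\subseteq E_{n-1}\ot E_n+E_n\ot H.
\end{equation}
We call $H\subseteq E$ a \emph{coextension} in $\M$ if $\Corad(E)\subseteq H$, and a \emph{square-zero} coextension if $E=E_1$. It \emph{splits} in $\M$ if the inclusion has a retraction that is a homomorphism of coalgebras in $\M$.
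\end{claim}

\begin{theorem}\label{costab}
Let $H$ be any Hopf algebra and let $H\subseteq E$ be a coextension in $\mm_H$. If it has a coalgebra retraction $r$, then it has a right linear coalgebra retraction. The same holds for left modules.
\end{theorem}

\begin{proof}
Make $E$ a right $H$-comodule by $\rho(e)=e_1\ot r(e_2)$, and put $R=E^{\co}$. Each $E_n$ is a submodule and a subcomodule. By \eqref{wedge}, $\Delta$ induces an $H$-linear map $E_n/E_{n-1}\to (E_n/E_{n-1})\ot H$. This map is also the one induced by $\rho$, since $r|_H=\Id$. So $E_n/E_{n-1}$ is a Hopf module. By Lemma \ref{layers} every $\Psi_{E_n}$ is bijective, and hence so is their union $\Psi_E:R\ot H\to E$. Define
\[
\pi(xh)=\varepsilon(x)h\qquad(x\in R,\ h\in H).
\]
This map is right linear and counital, and $\pi|_H=\Id$ because $1\in R$. For $x\in R$ we have $(\Id\ot\rho)\Delta(x)=(\Delta\ot\Id)\rho(x)=\Delta(x)\ot1$, that is, $\Delta(x)\in E\ot R$. Therefore
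\[
(\pi\ot\pi)\Delta(xh)=\pi(x_1h_1)\ot\varepsilon(x_2)h_2=\pi(xh_1)\ot h_2=\Delta\pi(xh).
\]
For left modules, apply this result to $E^{\mathrm{cop}}$ over the Hopf algebra $H^{\mathrm{op},\mathrm{cop}}$, whose antipode is $S$.
\end{proof}

\begin{proposition}\label{coav}
Let $H$ have an $ad$-coinvariant integral $t$ and let $H\subseteq E$ be a square-zero coextension in ${}_H\mm_H$. If it has a coalgebra retraction, then it has a bilinear coalgebra retraction.
\end{proposition}

\begin{proof}
By Theorem \ref{costab} there is a right linear coalgebra retraction $r$. Put
\[
\pi(e)=t_1\,r(S(t_2)e).
\]
This is a counital right linear retraction, and it is left linear by \eqref{t}. Since $\Delta(E)\subseteq H\ot E+E\ot H$, every $K$-linear retraction $p:E\to H\subseteq E$ satisfies $((\Id-p)\ot(\Id-p))\Delta=0$, that is,
\[
(p\ot p)\Delta=(p\ot\Id+\Id\ot p-\Id\ot\Id)\Delta .
\]
Using this first for $r$ and then for $\pi$, we obtain
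\begin{align*}
\Delta\pi(e)&=t_1r(S(t_4)e_1)\ot t_2r(S(t_3)e_2)\\
&=t_1r(S(t_4)e_1)\ot t_2S(t_3)e_2+t_1S(t_4)e_1\ot t_2r(S(t_3)e_2)\\
&\qquad-t_1S(t_4)e_1\ot t_2S(t_3)e_2\\
&=\pi(e_1)\ot e_2+e_1\ot\pi(e_2)-e_1\ot e_2\\
&=(\pi\ot\pi)\Delta(e).
\end{align*}
In the third equality, the first and last terms are simplified by the antipode axiom. The middle one uses $ad$-coinvariance in the form $t_1S(t_4)\ot t_2\ot t_3=1\ot t_1\ot t_2$.
\end{proof}

\begin{lemma}\label{cored}
If every square-zero coextension in $\M$ splits in $\M$, then so does every coextension in $\M$.
\end{lemma}

\begin{proof}
Start with $\pi_0=\Id_H$, and suppose that $\pi_n:E_n\to H$ is a coalgebra retraction in $\M$. Its kernel $N$ is a coideal and a subobject of $E_{n+1}$, and $E_n=H\oplus N$. By \eqref{wedge}, $H\subseteq E_{n+1}/N$ is a square-zero coextension. Composing a splitting of it with the quotient map gives a coalgebra retraction $\pi_{n+1}:E_{n+1}\to H$ in $\M$ that extends $\pi_n$. Together the $\pi_n$ define the required retraction on $E=\bigcup_nE_n$.
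\end{proof}

\begin{theorem}\label{comain}
Let $H$ be a Hopf algebra that is formally smooth as a $K$-coalgebra.

$a)$ Every coextension $H\subseteq E$ in $\mm_H$ has a right linear coalgebra retraction. The same holds for left modules.

$b)$ If $H$ has an $ad$-coinvariant integral, every coextension $H\subseteq E$ in ${}_H\mm_H$ has a bilinear coalgebra retraction.
\end{theorem}

\begin{proof}
$a)$ By \ref{fs}(ii) and Lemma \ref{cored} for $\mm_K$, there is a coalgebra retraction. Apply Theorem \ref{costab}.

$b)$ By \ref{fs}(ii) and Proposition \ref{coav}, square-zero coextensions split in ${}_H\mm_H$. Apply Lemma \ref{cored}.
\end{proof}

\begin{corollary}
Let $H$ be as in Theorem \ref{comain}, and let $E$ be a bialgebra containing $H$ as a Hopf subalgebra, with $\Corad(E)\subseteq H$. Then there is a weak projection $E\to H$, that is, a left linear coalgebra retraction. It can be chosen bilinear if $H$ has an $ad$-coinvariant integral.
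\end{corollary}

\begin{proof}
Left and right multiplication make $H\subseteq E$ a coextension in ${}_H\mm_H$.
\end{proof}

\end{document}
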